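\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\tig}{\tilde g}
\newcommand{\tih}{\tilde h}
\newcommand{\tiy}{\tilde y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Cay}{Cay}
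\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Deformation of Fell bundles over non-exact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss and Echterhoff proved that the reduced cross-sectional algebras of a Fell
bundle, deformed along a continuous family of twists, form a continuous field if
the group is exact, and that their $K$-theory is homotopy invariant if the group
satisfies the Baum--Connes conjecture with coefficients. For an arbitrary locally
compact group we replace exactness by a condition on the family which is necessary
and sufficient for continuity. We then show that both conclusions can fail for the
trivial line bundle. There are a finitely generated group $G$ and an integral
$2$-cocycle $c$ such that the field $t\mapsto C_r^*(G,e^{itc})$ is discontinuous on
a dense set, and such that its fibres over any interval have continuum many
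pairwise non-isomorphic $K_0$-groups. The $K$-theory can also change along a
homotopy of cocycles for which the field is continuous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deformation of $C^*$-algebras by group cocycles has been studied in increasing
generality in \cite{Rieffel,Yamashita,BNS,Raeburn,BE1}. In \cite{BE2}, Buss and
Echterhoff showed that for cross-sectional algebras of Fell bundles it can be
performed on the bundle itself. A Fell bundle $\A$ over a locally compact group
$G$ and a twist $\sigma=(\T\into G_\sigma\onto G)$ give a new Fell bundle
$\A_\sigma$. If $G$ is discrete, $\sigma$ comes from a cocycle $\omega$, and
$\A=\C\times G$, then $C_r^*(\A_\sigma)$ is the twisted group algebra
$C_r^*(G,\omega)$. The two main applications in \cite{BE2} are the following.
\begin{enumerate}
\item[(C)] If $G$ is exact and $(\sigma_x)_{x\in X}$ is a continuous family of
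twists, then the algebras $C_r^*(\A_{\sigma_x})$ form a continuous field over $X$
\cite[Section~7]{BE2}.
\item[(K)] If $G$ is second countable and satisfies the Baum--Connes conjecture
with coefficients, and $\A$ is separable, then $K_*(C_r^*(\A_\sigma))$ depends
only on the homotopy class of $\sigma$ \cite[Theorem~8.1]{BE2}.
\end{enumerate}
The first extends results of Rieffel \cite{Rieffel} and Raeburn \cite{Raeburn} for
amenable groups. The second extends a theorem of Echterhoff, L\"uck, Phillips and
Walters \cite{ELPW}; see also \cite{Yamashita,BNS,Gillaspy}. Neither conclusion
refers to exactness or to an assembly map, and one would like to have both for
all groups, at least for twisted group algebras.

In this paper we first find the optimal hypothesis for (C). We show in
Theorem~\ref{thm-criterion} that a family of twists of any locally compact group
gives continuous fields for all Fell bundles if and only if it has \emph{almost
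parallel sections}. Families over exact groups have this property, and so do many
families over non-exact groups (Corollary~\ref{cor-cont}).

We then disprove the unrestricted forms of (C) and (K). In
Theorems~\ref{thm-discont} and~\ref{thm-K} we obtain a finitely generated group
$G$ and cocycles $c,c'\in Z^2(G,\Z)$ with the following properties.
\begin{enumerate}
\item The field $t\mapsto C_r^*(G,e^{itc})$ is discontinuous at every point of a
dense subset of $\R$ which contains $0$.
\item As $t$ runs through any nonempty open interval, the groups
$K_0(C_r^*(G,e^{itc}))$ fall into continuum many isomorphism classes.
\item The family $e^{itc'}$ gives a continuous field for every Fell bundle over
$G$, but $K_0(C_r^*(G,e^{i\pi c'}))\not\cong K_0(C_r^*(G))$.
\end{enumerate}
In (2) and (3) the $K_0$-groups are compared as abstract abelian groups, without
order, unit or trace.

Such a group must violate the Baum--Connes conjecture with coefficients, and our
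construction owes much to the known counterexamples. The use of spectral
projections on expanders goes back to Higson, Lafforgue and Skandalis \cite{HLS}.
The closest earlier work is OpenAI's recent construction of a projection of
irrational trace in a reduced group algebra \cite{OA1}; see also \cite{Yu}, and
\cite{Austin} for a precursor. From \cite{OA1} we take the idea of imposing linear
codes on the expanders in one of Osajda's groups \cite{Osajda}, together with the
operator which detects a distinguished codeword. Layered graphs, and a
decomposition of a Cayley graph into a forest and disjoint parts of relators,
occur in the companion paper \cite{OA2}. We also use the lifting of reduced
crossed products to hyperbolic approximations, due to Alekseev and Finn-Sell
\cite{AF} and modelled on \cite{WY}. We prove the versions of these tools that we
need, so that no result of the recent preprints is assumed.

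A class outside the image of assembly, or an unexpected value of the trace, does
not tell two $K_0$-groups apart. For instance, the rotation algebras have
continuum many trace ranges but only one $K_0$-group. The new points in our
argument are these. The cocycle selects which expanders contribute to the spectral
projection. The layers force the class of this projection to be a prescribed
$3$-adic multiple of a fixed class. Finally, a $3$-adic substitute for the trace
shows that the multiplier belongs to a countable set which depends only on the
abstract group $K_0$.

\section{Fell bundles and twists}\label{sec-prel}

We use the conventions of \cite{BE2}. Let $G$ be a locally compact group with left
Haar measure and modular function $\Delta$. Inner products are linear in the
second variable. Given a twist $\sigma$, that is, a central extension
$\T\into G_\sigma\onto G$, we write $\tig$ for an element of $G_\sigma$ with image
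$g$. The Fell bundle $\A_\sigma$ consists of the classes $[a,\tig]$ with
$a\in A_g$, where $[za,\tig]=[a,z\tig]$ for $z\in\T$, and its operations are
defined coordinatewise. Its sections are the functions $a\colon G_\sigma\to\A$
with $a(\tig)\in A_g$ and $a(z\tig)=\bar za(\tig)$. We have
$(\A_\sigma)_{\sigma'}\cong\A_{\sigma\sigma'}$ for the Baer product
$\sigma\sigma'$. A continuous normalized cocycle $\omega$ defines the twist
$\T\times G$ with $(z,g)(w,h)=(zw\omega(g,h),gh)$.

For a Hilbert space $H$, let $L^2_\sigma(H)$ be the space of functions
$\zeta\colon G_\sigma\to H$ with $\zeta(z\tig)=z\zeta(\tig)$ whose norm is square
integrable over $G$. Let $\pi$ be a nondegenerate representation of $\A$ on $H$
which is faithful on $A_e$. Then
\begin{equation}\label{eq-reg}
(\Lambda(a)\zeta)(\tig)=\int_G\pi(a(\tih))\zeta(\tig\tih)\Delta(h)^{1/2}\dd h
\end{equation}
defines a faithful representation of $C_r^*(\A_\sigma)$ on $L^2_\sigma(H)$.
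Indeed, its tensor product with the regular representation of $G$ is a faithful
representation of that algebra by \cite[Section~2]{EN}, and is a multiple of
$\Lambda$ by Fell's absorption principle. If $\A$ is the semidirect product bundle
of an action on $A\subseteq\mathbb B(H)$, the reduced norm is also given by the
usual regular representation
\begin{equation}\label{eq-reg2}
(a\zeta)(\tig)=\int_G\big(g\cdot a(\tih)\big)\zeta(\tig\tih)\Delta(h)^{1/2}\dd h .
\end{equation}

A \emph{continuous family of twists} over a locally compact Hausdorff space $X$ is
a central groupoid extension $\Sigma=(X\times\T\into\G\onto X\times G)$. We denote
its fibres by $\sigma_x=(\T\into G_x\onto G)$. The $*$-algebra $C_c(\A_\Sigma)$
consists of the continuous compactly supported functions $a\colon\G\to\A$ whose
restrictions $a_x$ are sections of $\A_{\sigma_x}$. We say that $\A_\Sigma$ is
\emph{continuous at $x_0$} if $x\mapsto\|a_x\|_r$ is continuous at $x_0$ for all
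$a\in C_c(\A_\Sigma)$. Since $\|a\|_r=\sup_x\|a_x\|_r$, continuity at every point
means that $C_r^*(\A_\Sigma)$ is the section algebra of a continuous field with
fibres $C_r^*(\A_{\sigma_x})$. This is the precise conclusion of (C).

\section{Continuous fields}\label{sec-cont}

Fix $\Sigma$ and $x_0\in X$. As the problem is local, we take $X$ to be compact.
Multiplying $\Sigma$ by the constant family $\sigma_{x_0}^{-1}$ and replacing $\A$
by $\A_{\sigma_{x_0}}$ does not change $\A_\Sigma$. Moreover,
$\A\mapsto\A_{\sigma_{x_0}}$ is invertible up to isomorphism and preserves the
unit fibre. We may and do therefore normalize $\Sigma$ so that
$G_{x_0}=\T\times G$ is the trivial twist.

A \emph{gauge} is a continuous function $f\colon\G\to\C$ whose restrictions $f_x$
satisfy $f_x(z\tig)=zf_x(\tig)$ and $f_{x_0}(z,g)=z$. Gauges exist: $\G$ is a
disjoint union of open $\sigma$-compact sets, so we can apply Tietze's theorem and
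average over $\T$. By compactness,
\begin{equation}\label{eq-gauge}
|f_x(\tig)|\to1\quad\text{and}\quad
f_x(\tig\tih)-f_x(\tig)f_x(\tih)\to0\qquad\text{as }x\to x_0,
\end{equation}
uniformly for $g,h$ in compact sets. The difference of two gauges tends to zero in
the same sense, so the next definition does not depend on $f$.

\begin{definition}\label{def-parallel}
The family $\Sigma$ has \emph{almost parallel sections at $x_0$} if, after the
above normalization, the following holds. For every compact $K\subseteq G$ and
$\eps>0$, and for all $x$ in some neighbourhood of $x_0$, there is a continuous
map $\xi$ from $G_x$ to the unit sphere of a Hilbert space such that
$\xi(z\tig)=z\xi(\tig)$ for $z\in\T$ and
\[
\|\xi(\tig\tih)-f_x(\tih)\xi(\tig)\|\le\eps
\qquad\text{for all }\tig,\tih\in G_x\text{ with }h\in K .
\]
\end{definition}

Unlike property~A, this condition asks for no decay of
$\langle\xi(\tig),\xi(\tig')\rangle$. The following theorem may be compared with
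the characterization of exact groups by continuous bundles in \cite{KW}.

\begin{theorem}\label{thm-criterion}
Let $\Sigma$ be a continuous family of twists of a locally compact group $G$, and
let $x_0\in X$. The following are equivalent:
\begin{enumerate}
\item $\A_\Sigma$ is continuous at $x_0$ for every Fell bundle $\A$ over $G$;
\item the same holds for every Fell bundle with commutative unit fibre;
\item $\Sigma$ has almost parallel sections at $x_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). Let $a\in C_c(\A_\Sigma)$ be supported over the compact set
$K\subseteq G$, and put $b(h)=a_{x_0}(1,h)$. Then
$\sup_{\tih}\|a_x(\tih)-\overline{f_x(\tih)}b(h)\|\to0$ as $x\to x_0$. Testing
\eqref{eq-reg} on the vectors $\tig\mapsto f_x(\tig)\zeta(g)$ with
$\zeta\in C_c(G,H)$, and using \eqref{eq-gauge}, gives
$\liminf\|a_x\|_r\ge\|b\|_r$. Now let $\xi\colon G_x\to\mathcal H$ be as in
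Definition~\ref{def-parallel}. The formula
$(V\zeta)(g)=\zeta(\tig)\otimes\overline{\xi(\tig)}$ defines an isometry
$V\colon L^2_{\sigma_x}(H)\to L^2(G,H)\otimes\overline{\mathcal H}$. The value of
$V\Lambda(a_x)\zeta-(\Lambda(b)\otimes1)V\zeta$ at $g$ has norm at most
\[
\int_K\Big(\|a_x(\tih)-\overline{f_x(\tih)}b(h)\|+\eps\|b(h)\|\Big)
\|\zeta(\tig\tih)\|\,\Delta(h)^{1/2}\dd h .
\]
Hence $\limsup\|a_x\|_r\le\|b\|_r+\eps\|b\|_1$ for every $\eps>0$. This proves
(1), which clearly implies (2).

It remains to show that (2) fails if (3) does. Replacing $f_x(\tig)$ by
$\frac12\big(f_x(\tig)+\overline{f_x(\tig^{-1})}\big)$, and then $f$ by
$f/\max(\frac12,|f|)$, we may assume that $f_x(\tig^{-1})=\overline{f_x(\tig)}$
and that $|f|=1$ near $G_{x_0}$.

\emph{Step 1: passing to a discrete set.} Let $U$ be a compact symmetric
neighbourhood of $e$, and let $Y\subseteq G$ be maximal such that the sets $yU$,
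$y\in Y$, are disjoint. Then $G=YU^2$, and $\sup_g|Y\cap gL|<\infty$ for every
compact $L$. For given $x$, choose lifts $\tiy\in G_x$ and put
$\kappa(y,y')=f_x(\tiy^{-1}\tiy')$. For a compact symmetric $L\subseteq G$ and
$0<\eps<1$, consider the problem of finding unit vectors $(\xi_y)_{y\in Y}$ with
\begin{equation}\label{eq-discrete}
\|\xi_{y'}-\kappa(y,y')\xi_y\|\le\eps
\qquad\text{whenever }y\ne y'\text{ and }y^{-1}y'\in L .
\end{equation}
Suppose that, for all $L$ and $\eps$, this is solvable for all $x$ near $x_0$.
Given a compact symmetric $K\ni e$, take $L=U^3KU^3$, choose a partition of unity
$(\phi_y)$ with $\phi_y$ supported in $yU^3$, and put
\[
\xi(\tig)=\sum_y\phi_y(g)f_x(\tiy^{-1}\tig)\xi_y .
\]
If $h\in K$, $g\in yU^3$ and $gh\in y'U^3$, then \eqref{eq-gauge} and
\eqref{eq-discrete} give
\[
\big\|f_x((\tiy')^{-1}\tig\tih)\xi_{y'}
-f_x(\tih)f_x(\tiy^{-1}\tig)\xi_y\big\|\le\eps+o(1),
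\]
uniformly as $x\to x_0$. Taking convex combinations, we get
$\|\xi(\tig\tih)-f_x(\tih)\xi(\tig)\|\le2\eps$ for $x$ near $x_0$, and the case
$\tih=e$ gives $1-2\eps\le\|\xi(\tig)\|\le1$. Normalizing $\xi$ then yields (3).

Since (3) fails, there are $L$, $\eps$ and a net $(x_i)_{i\in I}$ converging to
$x_0$ for which \eqref{eq-discrete} has no solution. For each $i$ it already has
no solution on some finite set $Y_i\subseteq Y$, since otherwise we could take a
pointwise limit of Gram matrices. We may assume that $|f_{x_i}|=1$ over $U\cup L$.

\emph{Step 2: duality.} Fix $i$ and put $\delta=\eps^2/4$. Let $\mathcal P$ be the
compact convex set of positive semidefinite matrices on $Y_i$ with unit diagonal.
For each $P\in\mathcal P$, some pair $(y,y')$ as in \eqref{eq-discrete} has
$\operatorname{Re}\big(\kappa(y,y')P(y',y)\big)\le1-2\delta$. By the minimax
theorem there is a symmetric probability distribution $w$ on these pairs such that
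the Hermitian matrix $W(y,y')=\kappa(y,y')w(y,y')$ satisfies
$\Tr(WP)\le1-2\delta$ for all $P\in\mathcal P$. Semidefinite duality says that
\[
\max_{P\in\mathcal P}\Tr(WP)=\inf\{\Tr D: D\text{ real diagonal},\ D\ge W\}.
\]
As $W$ has zero diagonal, we obtain a positive invertible diagonal matrix $D\ge W$
with $\Tr D\le1-\delta$. Put $T_i=D^{-1/2}WD^{-1/2}$. Then $T_i\le1$, and the
$2\times2$ minors of $1-T_i$ show that $|T_i(y,y')|\le1$. For the unit vector
$\eta_y=(D(y,y)/\Tr D)^{1/2}$ we have
\begin{equation}\label{eq-witness}
\sum_{y,y'}\eta_y\,\overline{\kappa(y,y')}\,T_i(y,y')\,\eta_{y'}
=\frac1{\Tr D}\ge1+\delta .
\end{equation}

\emph{Step 3: the Fell bundle.} Let $A$ be the algebra of bounded functions on
$I\times G$ on which right translation by $G$ is norm continuous, and let $\A$ be
the semidirect product bundle. Choose a real $\psi\in C_c(G)$ supported in $U$
with $\|\psi\|_2=1$, and set
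\[
b(h)(i,g)=\Delta(h)^{-1/2}\sum_{y,y'\in Y_i}
T_i(y,y')\,\psi(y^{-1}g)\,\psi((y')^{-1}gh).
\]
At most one term is nonzero and $\psi$ is uniformly continuous, so
$b\in C_c(G,A)$, with support in $ULU$. We apply \eqref{eq-reg2} to the direct sum
of the point evaluations of $A$. The summand at $(i,g)$ is equivalent to the one
at $(i,e)$. There $b$ acts as $T_i$ on the orthonormal vectors
$\psi(y^{-1}\,\cdot\,)$, and as zero on their orthogonal complement. Hence
$b=b^*\le1$ in $C_r^*(\A)$.

Define the self-adjoint element $a\in C_c(\A_\Sigma)$ by
$a_x(\tih)=\overline{f_x(\tih)}b(h)$. For $x=x_i$, consider the unit vector
$\zeta(\tig)=\sum_y\eta_y\psi(y^{-1}g)f_x(\tiy^{-1}\tig)$ in the summand at
$(i,e)$. Then $\langle\zeta,a_x\zeta\rangle$ is the sum in \eqref{eq-witness} with
$\kappa(y,y')$ replaced by
\[
\iint\psi(y^{-1}g)^2\,\psi((y')^{-1}h)^2\,
f_x(\tiy^{-1}\tig)f_x(\tig^{-1}\tih)f_x(\tih^{-1}\tiy')\dd g\dd h .
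\]
By \eqref{eq-gauge} this is $\kappa(y,y')+o(1)$, uniformly for $y^{-1}y'\in L$.
The rows and columns of $T_i$ have a uniformly bounded number of nonzero entries,
so eventually $\langle\zeta,a_{x_i}\zeta\rangle\ge1+\delta/2$. For
$\varphi(s)=\max(s-1,0)$ we thus have $\varphi(a_{x_0})=0$, while eventually
$\|\varphi(a_{x_i})\|\ge\delta/2$. Approximating $\varphi$ by polynomials without
constant term, we find an element of $C_c(\A_\Sigma)$ whose norm function is
discontinuous at $x_0$.
\end{proof}

\begin{corollary}\label{cor-cont}
Let $G$ be any locally compact group. Suppose that $\Sigma$ is a Baer product of
finitely many families, each of which is either
\begin{enumerate}[(a)]
\item the pullback of a family of twists of an exact group along a continuous
homomorphism, or
\item of the form $x\mapsto e^{i\theta(x)c}$, where $\theta\in C(X,\R)$ and $c$ is
a continuous real cocycle which is bounded on $G\times K$ for every compact $K$.
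\end{enumerate}
Then for every Fell bundle $\A$ over $G$, the algebra $C_r^*(\A_\Sigma)$ is a
continuous field with fibres $C_r^*(\A_{\sigma_x})$.
\end{corollary}

\begin{proof}
Almost parallel sections can be pulled back and tensored. They exist over exact
groups by (C) and Theorem~\ref{thm-criterion}. In case (b) the normalized family
is $\omega_x=e^{i(\theta(x)-\theta(x_0))c}$. Take $f_x(z,g)=\xi(z,g)=z$. Then
$|\xi(\tig\tih)-f_x(\tih)\xi(\tig)|=|\omega_x(g,h)-1|$, which tends to zero
uniformly on $G\times K$.
\end{proof}

\section{Small cancellation groups and their cocycles}\label{sec-groups}

\subsection{Layered expanders and codes}

Fix a prime $p\equiv1\pmod4$ so large that $d:=p-1$ satisfies
$2\sqrt p+2\le d/100$. Let $q\equiv1\pmod{4p}$ be a large prime and
$Q=\mathrm{PSL}_2(\F_q)$. By \cite{LPS} there are $b_0,\dots,b_{d/2}\in Q$ whose
Cayley graph is $(p+1)$-regular, has girth at least $2\log_pq$, and has adjacency
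operator of norm at most $2\sqrt p$ on the orthogonal complement $\ell_0^2(Q)$ of
the constants. With $\rho$ the right regular representation of $Q$, put
\[
\mathsf A_\theta=\sum_{j=1}^{d/2}
\big(e^{i\theta}\rho(b_j)+e^{-i\theta}\rho(b_j)^*\big).
\]
Note that $b_0$ is left out. Comparison with $\pm\mathsf A_0$ gives
\begin{equation}\label{eq-layer}
\mathsf A_\theta1=(d\cos\theta)1,\qquad
\|\mathsf A_\theta|_{\ell^2_0(Q)}\|\le d/100+d\cdot\dist(\theta,\pi\Z).
\end{equation}

For $\ell\ge1$, let $\Theta(q,\ell)$ be the graph on $Q\times\Z/3^\ell$ with
\emph{horizontal} edges from $(u,i)$ to $(ub_j,i)$, $1\le j\le d/2$, and
\emph{vertical} edges from $(u,i)$ up to $(ub_0,i+1)$. The sets $Q\times\{i\}$ are
its \emph{layers}. This graph covers the Cayley graph of $Q$, so its girth is at
least $2\log_pq$. The layers are expanders by \eqref{eq-layer}, so its diameter is
$O(\log q+3^\ell)$.

Put $\lambda=1/24$. Choose $\ell_1<\ell_2<\cdots$ and graphs
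$\Theta_m=\Theta(q_m,\ell_m)$ with $3^{\ell_m}\le\log q_m$, whose girths $r_m$
satisfy $1<\lfloor\lambda r_m\rfloor<\lfloor\lambda r_{m+1}\rfloor$. These
connected graphs have bounded degree and bounded ratio of diameter to girth. For
such a sequence, Osajda's theorem \cite[Theorem~2.7]{Osajda} labels the oriented
edges by a finite alphabet $S=S^{-1}$, with inverse labels on opposite edges, so
that
\begin{itemize}
\item distinct edges leaving a vertex have distinct labels, and
\item the label of a reduced path of length at least $\lambda r_m$ in $\Theta_m$
occurs on no other path in $\bigsqcup_n\Theta_n$.
\end{itemize}
Here a path is \emph{reduced} if no edge is followed by its reverse. We add to $S$
a pair of letters $s_0^{\pm1}$ which label no edge.

For $i\in\Z/3^\ell$, let $\nu(i)$ be the largest $j\le\ell$ such that $3^j$
divides $i$. The \emph{type} of a vertex $(u,i)$ consists of the set of labels of
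the $d$ horizontal edges leaving it, the label of its upward edge, and the parity
of $\nu(i)$. Let $T$ be the finite set of types. We regard $T$ as a subset of
$W\setminus\{0\}$, where $W$ is a finite vector space over $\F_2$ with
$|W|\ge2^{400}|T|$. The types of the vertices form a word $w_m\in W^{\Theta_m}$.

\begin{lemma}\label{lem-code}
For all large $m$ there is a linear subspace $C_m\subseteq W^{\Theta_m}$
containing $w_m$ such that
\begin{enumerate}
\item every $w\in C_m\setminus\{w_m\}$ takes values in $T$ on at most one
hundredth of each layer;
\item the restriction $C_m\to W^B$ is onto for every ball $B\subseteq\Theta_m$ of
radius $r_m/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the size of a layer. There are at most $n$ layers. Let $C_m$ be spanned
by $w_m$ and $n$ independent uniformly distributed words. A linear combination
which involves one of the random words is uniformly distributed. It therefore
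violates (1) on a given layer with probability at most
$2^n(2^{-400})^{n/100}=2^{-3n}$. Since $0\notin T$, condition (1) fails with
probability at most $n2^{n+1}2^{-3n}$.

Regularity and the definition of girth give $p^{r_m/2-1}\le|\Theta_m|\le n^2$.
Hence $|B|\le2p^{r_m/8}=O(\sqrt n)$. If (2) fails for $B$, some nonzero functional
on $W^B$ kills all the random words. So (2) fails with probability at most
$n^2|W|^{O(\sqrt n)}2^{-n}$. Both probabilities tend to zero.
\end{proof}

We discard finitely many graphs and fix such a code $C_m$ for every $m$.

\subsection{The Cayley graph}

Let $\Gamma$ be the group with generators $S$ whose relators are the labels of the
closed paths in the graphs $\Theta_m$. Let $\Gamma_n$ be defined in the same way
from $\Theta_1,\dots,\Theta_n$. We write $\Cay$ for the Cayley graph of $\Gamma$,
with edges $(v,vs)$, and $|v|$ for the word length. We need the following standard
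facts from graphical small cancellation theory.
\begin{enumerate}
\item[(S1)] Every label-preserving map $\Theta_m\to\Cay$ is an isometric embedding
with convex image \cite[Lemma~2.15]{GS}. We fix one whose image contains $e$, and
identify $\Theta_m$ with that image. The translates $R=g\Theta_m$ are called
\emph{copies}, and we put $r_R=r_m$.
\item[(S2)] If $R=g\Theta_m$ and $g'\Theta_{m'}$ share a reduced path of length at
least $\lambda r_R$, then $(g,m)=(g',m')$. This restates the property of the
labelling.
\item[(S3)] (Greendlinger's lemma.) Every reduced closed path of positive length
has a subpath $\gamma_1$ which can be completed to a simple closed path
$\gamma_1\gamma_2$ in a copy $R$, with $|\gamma_2|<3\lambda r_R$. Here closed
paths are read from their base point, and not cyclically. This is the classical
argument \cite[Chapter~V.4]{LS} applied to the diagrams of
\cite[Lemma~2.13]{Gruber}.
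\item[(S4)] The groups $\Gamma_n$ are torsion-free and hyperbolic
\cite{Ollivier,Gruber}.
\end{enumerate}
All of this remains true for any subsequence of $(\Theta_m)$. We use this freedom
once, to arrange a form of operator norm localization as in \cite{AF}.

\begin{lemma}\label{lem-sparse}
After passing to a subsequence and renumbering, there are numbers $k_n$ such that
$\Gamma_n\to\Gamma$ is injective on balls of radius $k_n+n$, and such that
\[
\|F\|\le2\sup_{v\in\Gamma_n}\|1_{B(v,k_n)}F1_{B(v,k_n)}\|
\]
for every Hilbert space $H$ and every bounded operator $F$ on $\ell^2(\Gamma_n,H)$
whose entries vanish at pairs of points more than $n$ apart.
\end{lemma}

\begin{proof}
Suppose that the first $n$ graphs have been chosen, and let $b$ be the size of a
ball of radius $n$ in $\Gamma_n$. Hyperbolic groups have property~A
\cite[Chapter~5]{BO}. So for some $k_n$ there are functions $\phi_v\ge0$,
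supported in $B(v,k_n)$, with $\sum_v\phi_v^2=1$ and
$\sum_v\phi_v(g)\phi_v(h)\ge1-1/(2b)$ whenever $g,h$ are at most $n$ apart.
Estimating entries, we get $\|F-\sum_v\phi_vF\phi_v\|\le\|F\|/2$. The norm of
$\sum_v\phi_vF\phi_v$ is at most the supremum in the statement, and the inequality
follows.

Now keep only those later graphs whose girth exceeds $4(k_n+n)$. By (S3), a
trivial word can be reduced to the empty word by free cancellation and by
replacing subpaths $\gamma_1$ with the shorter paths $\gamma_2^{-1}$. For words of
length at most $2(k_n+n)$ this uses only $\Theta_1,\dots,\Theta_n$, which gives
the injectivity.
\end{proof}

From now on the sequence is fixed. For each copy $R$, choose a vertex $o_R\in R$
closest to $e$ and put $\hgt(R)=|o_R|+2\lambda r_R$. Let $R^+$ be the subgraph of
$R$ induced on the vertices $v$ with $|v|\ge\hgt(R)$. We also fix a spanning tree
$\mathcal T$ of $\Cay$ in which all reduced paths from $e$ are geodesics of $\Cay$.

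\begin{lemma}\label{lem-forest}
\begin{enumerate}
\item Every vertex of $R$ outside $R^+$ is within distance $r_R/8$ of $o_R$.
\item The graphs $R^+$ are pairwise disjoint. If a copy $R_0$ contains $e$, then
$R_0$ is disjoint from $R^+$ for every $R\ne R_0$.
\item Every edge of $\Cay$ lies in $\mathcal T$ or in some $R^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an observation about (S3):
\begin{enumerate}
\item[$(*)$] $\gamma_1$ is not the concatenation, in either order, of a geodesic
and a possibly empty path of length less than $\lambda r_R$.
\end{enumerate}
Otherwise the geodesic would have length less than $4\lambda r_R$, and the simple
closed path $\gamma_1\gamma_2$ would have length less than $8\lambda r_R<r_R$.

Let $\gamma$ be a geodesic from $e$ which meets $R$ only in its endpoint $u$. We
claim that $u$ has distance less than $\lambda r_R$ from $o_R$. Assume that
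$u\ne o_R$. Let $\gamma_0\subseteq R$ be a geodesic from $u$ to $o_R$, and
$\gamma'$ a geodesic from $o_R$ to $e$. Neither $\gamma$ nor $\gamma'$ has an edge
in $R$, so $\gamma\gamma_0\gamma'$ is reduced, and (S3) gives a subpath $\gamma_1$
in a copy $R'$. By $(*)$ it is not contained in $\gamma_0$, so $R'\ne R$. By (S2),
its part in $\gamma_0$ is shorter than $\lambda\min(r_R,r_{R'})$. By $(*)$ again,
$\gamma_1$ contains edges of both $\gamma$ and $\gamma'$. It therefore contains
$\gamma_0$, and the claim follows.

Now take any geodesic from $e$ to $v\in R$, and let $u$ be its first vertex in
$R$. By convexity it ends with a segment of length $|v|-|u|$ in $R$, and
$|o_R|\le|u|<|o_R|+\lambda r_R$. If $v\notin R^+$, this segment is shorter than
$2\lambda r_R$, which together with the claim gives (1). If $v\in R^+$, the
segment is longer than $\lambda r_R$. Both assertions of (2) now follow from (S2).
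For the second, note that geodesics from $e$ to vertices of $R_0$ lie in $R_0$.

For (3), let $\epsilon$ be an edge outside $\mathcal T$. Join its endpoints to $e$
in $\mathcal T$ and apply (S3) to the resulting closed path. By $(*)$ we have
$\gamma_1=\gamma\epsilon(\gamma')^{-1}$, where $\gamma,\gamma'\subseteq R$ are
terminal segments of the two tree paths. As $\gamma'$ is a geodesic,
$|\gamma'|\le|\gamma|+1+|\gamma_2|$. Thus
\[
r_R\le|\gamma_1\gamma_2|\le2(|\gamma|+1+|\gamma_2|)<2|\gamma|+8\lambda r_R .
\]
So $|\gamma|>r_R/3$, and likewise $|\gamma'|>r_R/3$. Both endpoints of $\epsilon$
therefore lie in $R^+$.
\end{proof}

\subsection{Configurations and cocycles}

Let $\Gamma$ act on $W^\Gamma$ by $(gx)(v)=x(g^{-1}v)$, and consider the invariant
compact subgroup
\[
\Omega=\{x\in W^\Gamma:(g^{-1}x)|_{\Theta_m}\in C_m
\text{ for all }g\in\Gamma\text{ and all }m\}.
\]
A \emph{cochain} on a graph will mean an antisymmetric integer-valued function on
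the oriented edges. We evaluate cochains on paths by summation. Let $\alpha_m$ be
the cochain on $\Theta_m$ which is $1$ on the edges from $(u,i)$ to $(ub_j,i)$,
$1\le j\le d/2$, and $0$ on the vertical edges. We transport it to all copies.

\begin{lemma}\label{lem-extend}
\begin{enumerate}
\item The restriction $\Omega\to C_m$ is onto for every $m$.
\item For every sequence $M=(M_m)$ of integers there is a cochain $\beta$ on
$\Cay$, vanishing on the edges at $e$, whose restriction to every copy of
$\Theta_m$ is cohomologous to $M_m\alpha_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many copies have $\hgt(R)$ below a given bound, so we can list the
copies in order of nondecreasing $\hgt(R)$. If a vertex $v$ of $R$ outside $R^+$
belongs to $(R')^+$, then $\hgt(R')\le|v|<\hgt(R)$, so $R'$ precedes $R$.

For (1), prescribe a codeword on $R_0=\Theta_m$, and put $x(v)=0$ at all other
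vertices which lie in no $R^+$. Then go through the copies $R\ne R_0$. By
Lemma~\ref{lem-forest}(2), when we reach $R$ the values of $x$ have been chosen at
exactly those of its vertices which lie outside $R^+$. They extend to a codeword
on $R$ by Lemmas~\ref{lem-forest}(1) and~\ref{lem-code}(2).

For (2), put $\beta=0$ on the edges which lie in no $R^+$; these include the edges
at $e$. Then go through all copies. When we reach $R$, the cochain has been
defined on exactly those of its edges which do not lie in $R^+$. They lie in a
ball of radius $r_R/8+1$, and so form a forest. A cochain on a subforest of $R$
extends to a cochain on $R$ in any given cohomology class.
\end{proof}

Let $\beta$ be as in the lemma. As a $1$-cycle, every closed path $\gamma$ is a
sum of closed paths in copies, so $\beta(g\gamma)=\beta(\gamma)$ for all
$g\in\Gamma$. Hence
\[
c_M(g,h):=\beta(g\gamma_h)-\beta(\gamma_h)
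\]
does not depend on the choice of the path $\gamma_h$ from $e$ to $h$. Taking for
$\gamma_{hk}$ the concatenation of $\gamma_h$ and $h\gamma_k$ shows that $c_M$ is
a normalized cocycle in $Z^2(\Gamma,\Z)$. It satisfies
\begin{equation}\label{eq-cbeta}
c_M(v,s)=\beta(v,vs)\qquad(v\in\Gamma,\ s\in S).
\end{equation}

\begin{lemma}\label{lem-bounded}
If $M_m\in\{0,1\}$ for all $m$, then $c_M$ is cohomologous to an integral cocycle
$c'_M$ with $|c'_M(g,h)|\le4|h|$.
\end{lemma}

\begin{proof}
Replacing $\gamma_1$ by $\gamma_2^{-1}$ as in (S3) shortens a closed path by at
least $|\gamma_1\gamma_2|/2$, and changes the value of $\beta$ by at most
$|\gamma_1\gamma_2|$. By induction, $|\beta(\gamma)|\le2|\gamma|$ for all closed
paths $\gamma$. Therefore
\[
\psi(v)=\min\{2|\gamma|-\beta(\gamma):\gamma\text{ a path from }e\text{ to }v\}
\]
is finite, and $\psi(e)=0$. The cochain
$\beta'(v,vs)=\beta(v,vs)+\psi(vs)-\psi(v)$ is at most $2$ on every oriented edge,
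so $|\beta'|\le2$ by antisymmetry. Let $c_M'$ be the cocycle defined by $\beta'$.
\end{proof}

\section{A discontinuous field}\label{sec-discont}

\subsection{The group}

We first find a point $x_*\in\Omega$ whose orbit maps onto every $C_m$. By
Lemma~\ref{lem-extend}, there are $x_j\in\Omega$, $j\in\Z$, whose restrictions
exhaust every $C_m$. Let $\deg\colon\Gamma\to\Z$ be the exponent sum of $s_0$, and
put $x_*(v)=x_j(s_0^{-j}v)$ when $\deg v=j$. Since $\deg$ is constant on copies,
$x_*$ belongs to $\Omega$, and $s_0^{-j}x_*$ agrees with $x_j$ on every $\Theta_m$.

Let $\Omega_0\subseteq\Omega$ be the subgroup generated by the orbit of $x_*$. Let
$V$ be the multiplicative group of the functions $\pm\chi$ on $\Omega$, where
$\chi$ is a continuous character. Then $\Omega_0$ acts on $V$ by translation of
the variable, and we define the discrete groups
\begin{equation}\label{eq-G}
N=V\rtimes\Omega_0,\qquad G=N\rtimes\Gamma .
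\end{equation}
The group $N$ is a locally finite $2$-group. It is generated by finitely many
$\Gamma$-orbits, so $G$ is finitely generated. We inflate all cocycles from
$\Gamma$ to $G$.

Fix a sequence $M$ and $t\in\R$, and put $\omega=e^{itc_M}$ and $\theta_m=tM_m$.
We write $u_g$ for the canonical unitaries of
$C_r^*(G,\omega)=C^*(N)\rtimes_{\omega,r}\Gamma$. The constant function $-1\in V$
gives a central projection $y=(1-u_{-1})/2$, and $yC^*(V)=C(\Omega)$. Thus
\[
B:=C(\Omega)\rtimes_{\omega,r}\Gamma
\]
is a subalgebra of $C_r^*(G,\omega)$ with unit $y$. By \eqref{eq-reg2} and
\eqref{eq-cbeta}, a faithful family of representations $\pi_x$, $x\in\Omega$, of
$B$ on $\ell^2(\Gamma)$ is given by
\[
(\pi_x(f)\zeta)(v)=f(v^{-1}x)\zeta(v),\qquad
(\pi_x(u_s)\zeta)(v)=e^{it\beta(v,vs)}\zeta(vs).
\]

\subsection{The operator}

For $s\in S$, let $h_s\in C(\Omega)$ be the indicator function of the set of $x$
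such that $x(e)$ is a type with $s$ among its horizontal labels. Following
\cite{OA1}, we put
\[
a=\sum_{s\in S}h_su_sh_{s^{-1}}\in B .
\]
Let $\Cay_x$ be the subgraph of $\Cay$ consisting of the edges $(v,vs)$ for which
$x(v)$ and $x(vs)$ are types having $s$ and $s^{-1}$, respectively, as horizontal
labels. Its degrees are at most $d$. The operator $\pi_x(a)$ is its adjacency
operator with the weights $e^{it\beta}$. In particular, $a$ is self-adjoint.

Call a copy $g\Theta_m$ \emph{valid} for $x$ if $(g^{-1}x)|_{\Theta_m}=w_m$. Each
layer of a valid copy, with its horizontal edges, is a connected component of
$\Cay_x$. Two valid copies which meet therefore share a layer, and coincide by
(S2). By Lemma~\ref{lem-extend}(2) we can multiply the basis vectors of
$\ell^2(\Gamma)$ by phases so that, on every valid copy of every $\Theta_m$, the
weights $e^{it\beta}$ become $e^{i\theta_m\alpha_m}$. We always use such a basis.

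\begin{proposition}\label{prop-spectrum}
The operator $\pi_x(a)$ acts as $\mathsf A_{\theta_m}$ on each layer of each valid
copy of $\Theta_m$. On the complement of the valid copies it has norm at most
$d/4$.
\end{proposition}

\begin{proof}
Only the last assertion needs proof. Consider the edges of $\Cay_x$ in the
complement of the valid copies. Those which lie in $\mathcal T$ form a forest with
degrees at most $d$, and contribute an operator of norm at most $2\sqrt d$. By
Lemma~\ref{lem-forest}, the other edges contribute a direct sum of operators, one
on $R^+$ for each copy $R$ which is not valid.

Fix such an $R$. Its vertical edges contribute at most $2$ to the norm. In a given
layer $Q$, all edges of $\Cay_x$ have their endpoints in $E=\{v:x(v)\in T\}$, and
$|E|\le|Q|/100$ by Lemma~\ref{lem-code}(1). The horizontal contribution is
dominated entrywise by $1_E\mathsf A_01_E$, and \eqref{eq-layer} gives
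\[
\|1_E\mathsf A_01_E\|\le d|E|/|Q|+d/100\le d/50 .
\]
The total is at most $2\sqrt d+2+d/50\le d/4$.
\end{proof}

Let $z_m\in C(\Omega)$ be the indicator function of the set of $x$ for which $e$
lies in a valid copy of $\Theta_m$. Then $\pi_x(z_m)$ is the projection onto the
union of the valid copies of $\Theta_m$. So the $z_m$ are orthogonal and commute
with $a$. Put
\[
a_n=\Big(y-\sum_{m<n}z_m\Big)a .
\]
The functions $h_s$ and $z_m$ are locally constant. Hence $a_n$ is a finite linear
combination of the $u_g$, $g\in G$, with coefficients that do not depend on $t$.

\begin{theorem}\label{thm-discont}
Let $G$ be the finitely generated group \eqref{eq-G}, and let $c=c_M$ with
$M_m=20^m$. Then the field $t\mapsto C_r^*(G,e^{itc})$ is discontinuous at every
point of $2\pi\Z[1/20]$. In particular, {\upshape(C)} fails without exactness,
even for $\A=\C\times G$.
\end{theorem}

\begin{proof}
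Let $20^nt\in2\pi\Z$. Then $\theta_m\in2\pi\Z$ for all $m\ge n$. By
Proposition~\ref{prop-spectrum} and \eqref{eq-layer}, the spectrum of $a_n$ lies
in $[-d/4,d]$. So $\|dy-a_n\|\le5d/4$ at the parameter $t$.

At the parameter $t+\pi20^{-m}$, where $m\ge n$, we have instead
$\theta_m\in\pi+2\pi\Z$. By Lemma~\ref{lem-extend}(1), the copy $\Theta_m$ is
valid for some $x$, and then $-d$ is an eigenvalue of $\pi_x(a_n)$. So
$\|dy-a_n\|\ge2d$ at these parameters, which converge to $t$.
\end{proof}

\section{K-theory}\label{sec-K}

We distinguish $K_0$-groups by an elementary invariant. Let $\Z_3$ be the ring of
$3$-adic integers. For an abelian group $K$, let $k\mapsto\hat k$ be the canonical
map to the $\Z_3$-module $\widehat K=\varprojlim_jK/3^jK$. Define
\[
\mathcal I(K)=\{\mu\in\Z_3:\hat l=\mu\hat k\text{ for some }k,l\in K
\text{ such that }\hat k\text{ has zero annihilator}\}.
\]
This set depends only on the isomorphism class of $K$. It is countable if $K$ is
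countable, because each pair $(k,l)$ determines at most one $\mu$. For a set $J$
of positive integers, put
\[
\mu(J)=\sum_{m\in J}\frac{3^{\ell_m}}{|C_m|}\in\Z_3 .
\]
The numbers $|C_m|$ are powers of $2$, hence units of $\Z_3$, and the $\ell_m$ are
strictly increasing. So the series converges and $J\mapsto\mu(J)$ is injective.

We keep the notation $\omega=e^{itc_M}$ and $\theta_m=tM_m$, and write
$K=K_0(C_r^*(G,\omega))$. This group is countable.

\subsection{A $3$-adic relation}

\begin{proposition}\label{prop-relation}
Let $J\subseteq\{n_0,n_0+1,\dots\}$. Suppose that, for all $m\ge n_0$,
\begin{equation}\label{eq-admissible}
\dist(\theta_m,2\pi\Z)\le\tfrac15\ \text{ if }m\in J,\qquad
\dist(\theta_m,\pi+2\pi\Z)\le\tfrac15\ \text{ if }m\notin J .
\end{equation}
Then there is a projection $P\in C_r^*(G,\omega)$ with
$\widehat{[P]}=\mu(J)\widehat{[y]}$ in $\widehat K$.
\end{proposition}

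\begin{proof}
Let $n\ge n_0$. By Proposition~\ref{prop-spectrum} and \eqref{eq-layer}, the
spectrum of $a_n$ avoids $(d/4,3d/4)$. Hence the spectral projection $P_n$ of
$a_n$ for $[d/2,\infty)$ belongs to $B$. For a valid copy $R$, let $\xi_{R,i}$ be
the normalized constant function on its $i$th layer. The range of $\pi_x(P_n)$ has
as an orthonormal basis the vectors $\xi_{R,i}$, where $R$ is a valid copy of some
$\Theta_m$ with $m\in J$ and $m\ge n$, and $i\in\Z/3^{\ell_m}$. We shall take
$P=P_{n_0}$.

\emph{The contribution of one graph.} Let $\chi_m\in C(\Omega)$ be the indicator
function of $\{x:x|_{\Theta_m}=w_m\}$. The fibres of $\Omega\to C_m$ are permuted
transitively by the translations from $\Omega_0$, which are implemented by
unitaries in $C_r^*(G,\omega)$. Therefore
\begin{equation}\label{eq-cylinder}
|C_m|\,[\chi_m]=[y]\quad\text{in }K .
\end{equation}
For $v\in\Theta_m$, let $s_1\cdots s_k$ be the label of a path $\gamma$ in
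$\Theta_m$ from $e$ to $v$, and put
$E_v=e^{i\theta_m\alpha_m(\gamma)}(u_{s_1}\cdots u_{s_k})^*\chi_m$. Then
$\pi_x(E_v)$ maps the basis vector at $g$ to the one at $gv$ if $g\Theta_m$ is
valid, and to zero otherwise. The sum of the $E_v$ over the $i$th layer, divided
by the square root of the size of the layer, is thus a partial isometry. Its
source projection is $\chi_m$, and its range in $\pi_x$ is spanned by the
$\xi_{R,i}$ for the valid copies $R$ of $\Theta_m$. Summing over the layers, we
get for $m\ge n_0$
\begin{equation}\label{eq-step}
[P_m]-[P_{m+1}]=
\begin{cases}3^{\ell_m}[\chi_m]&\text{if }m\in J,\\0&\text{if }m\notin J.\end{cases}
\end{equation}

\emph{Divisibility of the tail.} Let $h_s^\uparrow\in C(\Omega)$ be the indicator
function of the set of $x$ such that $x(e)$ is a type with upward label $s$, and
put $U=\sum_su_s^*h_s^\uparrow$. Let $f$ be the indicator function of the set of
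$x$ such that $x(e)$ is a type of odd parity. Since $\alpha_m$ vanishes on
vertical edges, we have
\[
\pi_x(U)\xi_{R,i}=\xi_{R,i+1},\qquad
\pi_x(f)\xi_{R,i}=
\begin{cases}\xi_{R,i}&\text{if $\nu(i)$ is odd},\\0&\text{otherwise}.\end{cases}
\]
We claim that for $0\le j\le\ell_n$ there is a projection $F_j\le P_n$ in $B$
which, in every $\pi_x$, selects exactly the basis vectors $\xi_{R,i}$ with
$\nu(i)\ge j$. Start with $F_0=P_n$. Given $F_j$ with $j<\ell_n$, let $F$ be
$F_jf$ if $j$ is even and $F_j(y-f)$ if $j$ is odd. Then $F$ selects all $i$ with
$\nu(i)=j+1$, and only indices with $\nu(i)\ge j+1$. If $\nu(i)>j+1$, then
$\nu(i-3^{j+1})=j+1$. So we can take for $F_{j+1}$ the supremum of the commuting
projections $F$ and $U^{3^{j+1}}F(U^*)^{3^{j+1}}$. This proves the claim.

The elements $U^kF_{\ell_n}$, $0\le k<3^{\ell_n}$, are partial isometries with
source projection $F_{\ell_n}$. Their range projections are orthogonal with sum
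$P_n$. Hence $[P_n]\in3^{\ell_n}K$. Together with \eqref{eq-step}, this gives
\[
[P_{n_0}]\equiv\sum_{m\in J,\ m<n}3^{\ell_m}[\chi_m]\pmod{3^{\ell_n}K}
\]
for all $n\ge n_0$. The result now follows from \eqref{eq-cylinder}.
\end{proof}

\subsection{A $3$-adic trace}

The relation just obtained would carry no information if $[y]$ were divisible by
all powers of $3$. To exclude this, and torsion in $\widehat K$, we use groups
which approximate $G$ and do satisfy the Baum--Connes conjecture.

\begin{proposition}\label{prop-trace}
For all $M$ and $t$ there is a homomorphism $\tau\colon K\to\Z_3$ with
$\tau[y]=1/2$. In particular, $\widehat{[y]}$ has zero annihilator in $\Z_3$.
\end{proposition}

\begin{proof}
Let $G_n=N\rtimes\Gamma_n$, where $\Gamma_n$ acts through $\Gamma$. Pull $\omega$
back to $G_n$ and put $D_n=C_r^*(G_n,\omega)$. The Baum--Connes conjecture with
coefficients holds for the amenable group $N$ \cite{HK} and for the hyperbolic
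group $\Gamma_n$ \cite{Lafforgue}. It passes to extensions with torsion-free
quotient \cite{Oyono}, so it holds for $G_n$.

We use two consequences. First, L\"uck's theorem \cite[Theorem~0.3]{Lueck} says
that the canonical trace maps the image of the assembly map into the ring obtained
from $\Z$ by inverting the orders of the finite subgroups. The finite subgroups of
$G_n$ lie in $N$, so the trace maps $K_0(C_r^*(G_n))$ into $\Z[1/2]$. Second, by
\cite[Theorem~1.9]{ELPW}, for a group satisfying the conjecture with coefficients
the evaluation maps of the reduced algebra of a homotopy of cocycles induce
isomorphisms in $K$-theory. We apply this to $e^{istc_M}$, $s\in[0,1]$. As $y$ is
a projection along the whole homotopy, we get an isomorphism
$K_0(D_n)\cong K_0(C_r^*(G_n))$ which fixes $[y]$. Composing with the trace gives
homomorphisms
\[
\tau_n\colon K_0(D_n)\to\Z[1/2]\subseteq\Z_3,\qquad\tau_n[y]=1/2 .
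\]

For each $g\in\Gamma$ fix a word representing it, and let $g_n$ be the value of
this word in $\Gamma_n$. For a finite sum $b=\sum_gb_gu_g$ with $b_g\in C^*(N)$,
put $\Phi_n(b)=\sum_gb_gu_{g_n}\in D_n$. Every relation of $\Gamma$ holds in
$\Gamma_n$ for large $n$. So the maps $\Phi_n$ define a $*$-homomorphism $\Phi$
from the algebra of finite sums to $\prod_nD_n/\bigoplus_nD_n$.

Represent $C^*(N)$ faithfully on $H$, and let $b$ and $\Phi_n(b)$ act on
$\ell^2(\Gamma,H)$ and $\ell^2(\Gamma_n,H)$ by \eqref{eq-reg2}. Suppose that $n$
exceeds the lengths of the words occurring in $b$. By the injectivity in
Lemma~\ref{lem-sparse}, the compression of $\Phi_n(b)$ to a ball of radius $k_n$
has the same matrix as the compression of $b$ to the image of that ball. The
inequality in the same lemma gives $\|\Phi_n(b)\|\le2\|b\|$. Hence $\Phi$ extends
to $C_r^*(G,\omega)$.

Lifting projections, we obtain a homomorphism
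$K\to\prod_nK_0(D_n)/\bigoplus_nK_0(D_n)$ which sends $[y]$ to the class of
$([y])_n$. Apply the $\tau_n$, and take the limit in the compact group $\Z_3$
along a free ultrafilter. This defines $\tau$. It induces a $\Z_3$-linear map
$\widehat K\to\Z_3$, which gives the last assertion.
\end{proof}

\subsection{Failure of homotopy invariance}

The two propositions show that
\begin{equation}\label{eq-invariant}
\mu(J)\in\mathcal I\big(K_0(C_r^*(G,e^{itc_M}))\big)
\qquad\text{whenever \eqref{eq-admissible} holds.}
\end{equation}

\begin{theorem}\label{thm-K}
Let $G$ and $c$ be as in Theorem~\ref{thm-discont}.
\begin{enumerate}
\item For every nonempty open interval $I\subseteq\R$, the abelian groups
$K_0(C_r^*(G,e^{itc}))$, $t\in I$, fall into continuum many isomorphism classes.
\item There is $c'\in Z^2(G,\Z)$ such that the family $t\mapsto e^{itc'}$ gives a
continuous field for every Fell bundle over $G$, while
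\[
K_0(C_r^*(G,e^{i\pi c'}))\not\cong K_0(C_r^*(G)).
\]
\end{enumerate}
In particular, {\upshape(K)} fails without the Baum--Connes hypothesis, even for
$\A=\C\times G$ and even if the field is continuous.
\end{theorem}

\begin{proof}
(1) Choose $n_0$ such that $I$ contains a closed interval of length
$8\cdot20^{-n_0}$, and let $J\subseteq\{n_0,n_0+1,\dots\}$. Since $8>2\pi+2/5$,
every closed interval of length $8\cdot20^{-m}$ contains a closed interval of
length $\frac25\cdot20^{-m}=8\cdot20^{-m-1}$ on which $\theta_m=20^mt$ satisfies
\eqref{eq-admissible}. Nested intervals give $t_J\in I$ for which
\eqref{eq-admissible} holds for all $m\ge n_0$. The map $\mu$ is injective and the
invariant $\mathcal I$ of a countable group is countable. By \eqref{eq-invariant},
each isomorphism class of $K_0$-groups therefore occurs at $t_J$ for only
countably many $J$. There are continuum many sets $J$, and (1) follows.

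(2) Choose $J$ such that $\mu(J)$ lies outside the countable set
$\mathcal I(K_0(C_r^*(G)))$. Put $M_m=0$ for $m\in J$ and $M_m=1$ otherwise. Then
\eqref{eq-admissible} holds with $t=\pi$ and $n_0=1$. By \eqref{eq-invariant},
$K_0(C_r^*(G,e^{i\pi c_M}))$ is not isomorphic to $K_0(C_r^*(G))$. Let $c'$ be the
inflation of the cohomologous cocycle $c'_M$ from Lemma~\ref{lem-bounded}. It
gives isomorphic twisted group algebras, and it is bounded on $G\times\{h\}$ for
every $h\in G$. So Corollary~\ref{cor-cont} applies.
\end{proof}

\begin{remark}
The group $G$ has $2$-torsion, and it is not exact by
Theorem~\ref{thm-discont} and (C). Our construction does not decide whether the
conclusion of (K) holds for all torsion-free groups, or for all exact groups. A
counterexample of the second kind would be an exact group which violates the
Baum--Connes conjecture with coefficients.
\end{remark}

\begin{thebibliography}{99}

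\bibitem{AF} V.~Alekseev and M.~Finn-Sell, \emph{Controlled analytic properties
and the Baum--Connes conjecture}, arXiv:2611.36244.

\bibitem{Austin} T.~Austin, \emph{Rational group ring elements with kernels having
irrational dimension}, Proc. Lond. Math. Soc. \textbf{107} (2013).

\bibitem{BNS} J.~Bhowmick, S.~Neshveyev and A.~Sangha, \emph{Deformation of
operator algebras by Borel cocycles}, J. Funct. Anal. \textbf{265} (2013).

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional
approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem{BE1} A.~Buss and S.~Echterhoff, \emph{A new approach to deformation of
$C^*$-algebras via coactions}, arXiv:2305.09997.

\bibitem{BE2} A.~Buss and S.~Echterhoff, \emph{Deformation of Fell bundles},
arXiv:2402.04369.

\bibitem{ELPW} S.~Echterhoff, W.~L\"uck, N.~C. Phillips and S.~Walters, \emph{The
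structure of crossed products of irrational rotation algebras by finite subgroups
of $\mathrm{SL}_2(\Z)$}, J. Reine Angew. Math. \textbf{639} (2010).

\bibitem{EN} R.~Exel and C.-K. Ng, \emph{Approximation property of
$C^*$-algebraic bundles}, Math. Proc. Cambridge Philos. Soc. \textbf{132} (2002).

\bibitem{Gillaspy} E.~Gillaspy, \emph{$K$-theory and homotopies of $2$-cocycles on
transformation groups}, arXiv:1402.3280.

\bibitem{Gruber} D.~Gruber, \emph{Groups with graphical $C(6)$ and $C(7)$ small
cancellation presentations}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{GS} D.~Gruber and A.~Sisto, \emph{Infinitely presented graphical small
cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier
\textbf{68} (2018).

\bibitem{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for
groups which act properly and isometrically on Hilbert space}, Invent. Math.
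\textbf{144} (2001).

\bibitem{HLS} N.~Higson, V.~Lafforgue and G.~Skandalis, \emph{Counterexamples to
the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002).

\bibitem{KW} E.~Kirchberg and S.~Wassermann, \emph{Exact groups and continuous
bundles of $C^*$-algebras}, Math. Ann. \textbf{315} (1999).

\bibitem{Lafforgue} V.~Lafforgue, \emph{La conjecture de Baum--Connes \`a
coefficients pour les groupes hyperboliques}, J. Noncommut. Geom. \textbf{6}
(2012).

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Ramanujan graphs},
Combinatorica \textbf{8} (1988).

\bibitem{Lueck} W.~L\"uck, \emph{The relation between the Baum--Connes conjecture
and the trace conjecture}, Invent. Math. \textbf{149} (2002).

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory},
Springer, 1977.

\bibitem{Ollivier} Y.~Ollivier, \emph{On a small cancellation theorem of Gromov},
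Bull. Belg. Math. Soc. Simon Stevin \textbf{13} (2006).

\bibitem{OA1} OpenAI, \emph{An irrational-trace counterexample to reduced
Baum--Connes}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{OA2} OpenAI, \emph{A torsion-free counterexample to reduced Baum--Connes
injectivity}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{Osajda} D.~Osajda, \emph{Small cancellation labellings of some infinite
graphs and applications}, Acta Math. \textbf{225} (2020).

\bibitem{Oyono} H.~Oyono-Oyono, \emph{Baum--Connes conjecture and extensions},
J. Reine Angew. Math. \textbf{532} (2001).

\bibitem{Raeburn} I.~Raeburn, \emph{Deformations of Fell bundles and twisted graph
algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016).

\bibitem{Rieffel} M.~A. Rieffel, \emph{Continuous fields of $C^*$-algebras coming
from group cocycles and actions}, Math. Ann. \textbf{283} (1989).

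\bibitem{WY} R.~Willett and G.~Yu, \emph{Higher index theory for certain expanders
and Gromov monster groups, I}, Adv. Math. \textbf{229} (2012).

\bibitem{Yamashita} M.~Yamashita, \emph{Deformation of algebras associated with
group cocycles}, arXiv:1107.2512.

\bibitem{Yu} G.~Yu, \emph{Projections in reduced group $C^*$-algebras with
prescribed trace values in $(0,1)$}, arXiv:2610.35674.

\end{thebibliography}
\end{document}
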